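\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{\sin\tfrac{\theta}{2}}
\newcommand{\cs}{\cos\tfrac{\theta}{2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[The exact range of the convolution inequalities]{The exact range of the convolution inequalities for the Boltzmann gain operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the gain term of the elastic Boltzmann operator maps $L^p\times L^q$ into $L^r$, in every dimension and with all endpoints decided. For hard potentials the answer covers every angular cross section that behaves like a power at grazing and at head-on collisions. For instance, hard spheres in $\R^3$ satisfy the estimate if and only if $1/p+1/q=4/3+1/r$, $p,q<3/2$ and $r\ge2$. For Maxwell molecules and soft potentials the cross section is arbitrary, and we find the necessary and sufficient cut-off condition. As an application we obtain the optimal polynomial weights in the Young inequality of Alonso, Carneiro and Gamba. The main tool is a mixed-norm estimate for the Radon transform in Lorentz spaces.
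\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The density $f(t,x,v)$ of a dilute gas in $\R^n$, $n\geq2$, evolves according to the Boltzmann equation
\[
(\partial_t+v\cdot\nabla_x)f=Q^+(f,f)-Q^-(f,f).
\]
The collision terms act on the velocity alone. Their kernel is a power $|u|^\lambda$ of the relative speed times a function $b$ of the scattering angle. One speaks of hard potentials if $\lambda>0$, Maxwell molecules if $\lambda=0$, and soft potentials if $\lambda<0$. The loss term $Q^-$ is a product of one function with a convolution of the other. The gain term $Q^+$ averages both of its arguments, and much of the Lebesgue space theory of the equation rests on how well it does so.

\subsection{Aim of the paper}
Alonso, Carneiro and Gamba \cite{ACG} proved two inequalities for $Q^+$. For $\lambda\geq0$ they obtained a Young inequality that costs $\lambda$ moments in each argument. For $\lambda<0$ they obtained a scale invariant inequality of Hardy--Littlewood--Sobolev (HLS) type. Both require integrability conditions on $b$. Recent papers \cite{HJKL,AL} show that in three dimensions the loss of moments can be avoided for some exponents.

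Our purpose is to replace these sufficient conditions by necessary and sufficient ones. We answer three questions. For which exponents does the HLS inequality hold for hard potentials? Which cross sections are admissible when $\lambda\le0$? How many moments does Young's inequality really cost?

\section{Main Results}

\subsection{Preliminaries}
Collisions are elastic throughout. For incoming velocities $v,w\in\R^n$ and $\omega\in S^{n-1}$ put
\[
u=v-w,\qquad z=\frac{v+w}{2}+\frac{|u|}{2}\,\omega,\qquad \cos\theta=\hat u\cdot\omega,
\]
where $\hat u=u/|u|$. The gain operator is defined by the trilinear form
\begin{equation}\label{def}
\Lambda(f,g,h)=\int_{\R^n} Q^+(f,g)\,h=\int_{\R^{2n}}\int_{S^{n-1}} f(v)g(w)h(z)\,|u|^\lambda\, b(\cos\theta)\,d\omega\,dw\,dv.
\end{equation}
Functions are nonnegative and measurable, $b$ does not vanish almost everywhere, and $1\le p,q,r\le\infty$. We study the inequality
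\begin{equation}\label{main}
\|Q^+(f,g)\|_r\le C\,\|f\|_p\,\|g\|_q,
\end{equation}
which is equivalent to $\Lambda(f,g,h)\le C\|f\|_p\|g\|_q\|h\|_{r'}$. By dilation it can hold only if
\begin{equation}\label{scal}
\frac1p+\frac1q=1+\frac\lambda n+\frac1r.
\end{equation}
Exchanging $f$ and $g$ amounts to replacing $\theta$ by $\pi-\theta$. This is what we mean below by \emph{symmetry}.

Let $\xi$ be the measure on $(0,\pi)$ given by $d\xi=|S^{n-2}|\,b(\cos\theta)\sin^{n-2}\theta\,d\theta$. Grad's cut-off assumption says that $\xi$ is finite. The model cross sections are
\[
b_{\mu,\nu}=(\sn)^\mu(\cs)^\nu,\qquad \mu,\nu\in\R.
\]
Hard spheres correspond to $\lambda=1$, $\mu=3-n$, $\nu=0$. We write $\jb v=(1+|v|^2)^{1/2}$ and $\|f\|_{L^p_k}=\|\jb{\cdot}^kf\|_p$. The symbols $\lesssim$ and $\approx$ hide constants that depend only on the fixed parameters.

\subsection{Description of the results}
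Our main result is the complete range of \eqref{main} for hard potentials. It is proved in Section 4.

\begin{theorem}\label{hard}
Let $n\ge2$, $\lambda>0$ and $b=b_{\mu,\nu}$. Then \eqref{main} holds if and only if the following are all satisfied: the relation \eqref{scal}, the inequality
\begin{equation}\label{geom}
\lambda\le\min\Big\{\frac{n-1}{p}-\frac1{q'},\ \ \frac{n-1}{q}-\frac1{p'},\ \ \frac{n-1}{r'},\ \ n-2+\frac2r\Big\},
\end{equation}
the inequalities
\begin{equation}\label{ang}
\mu>\lambda+1-\frac nq,\quad
\mu\ge\frac{n+1}{n}\lambda+3-n-\frac2q,\quad
\mu\ge\frac{2n-1}{n}\lambda+1-\frac{2n-2}{q},
\end{equation}
and the inequalities \eqref{ang} with $(\nu,p)$ in place of $(\mu,q)$.
\end{theorem}

By positivity, the conditions remain sufficient if $b\lesssim b_{\mu,\nu}$ and necessary if $b\gtrsim b_{\mu,\nu}$. For a constant cross section they simplify.

\begin{corollary}\label{cor}
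Let $n\ge3$, $0<\lambda\le n-2$ and $b\equiv1$. Then \eqref{main} holds if and only if \eqref{scal} holds and
\[
p,q<\frac{n}{1+\lambda},\qquad r\ge\frac{n-1}{n-1-\lambda}.
\]
For hard spheres in $\R^3$ this means $1/p+1/q=4/3+1/r$, $\ p,q<3/2$ and $r\ge2$.
\end{corollary}

Since $|z|^2\le|v|^2+|w|^2$, one may insert the same weight $\jb v^m e^{c|v|^\sigma}$, with $m,c\ge0$ and $0\le\sigma\le2$, in all three norms of \eqref{main}. Thus no moments are lost in these ranges.

In Section 5 we treat $\lambda\le0$ with no hypothesis on $b$. For integers $j\ge0$ let
\[
\xi_j=\xi\{\theta:\sn\le2^{-j}\},\qquad \xi_j^*=\xi\{\theta:\cs\le2^{-j}\}.
\]

\begin{theorem}\label{soft}
Let $-n<\lambda\le0$, let $b$ be arbitrary, and assume \eqref{scal}.
\begin{itemize}
\item[(i)] If $p,q>1$ and $r<\infty$, then \eqref{main} holds if and only if
\begin{equation}\label{cut}
\big(2^{jn(1/p-1/r)}\,\xi_j\big)_{j\ge0}\in\ell^{q'}\quad\text{and}\quad
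\big(2^{jn(1/q-1/r)}\,\xi^*_j\big)_{j\ge0}\in\ell^{p'}.
\end{equation}
\item[(ii)] If $p=1$, $q=1$ or $r=\infty$, then \eqref{main} holds if and only if $\lambda=0$ and
\begin{equation}\label{Y}
Y:=\int_0^\pi(\sn)^{-n/q'}(\cs)^{-n/p'}\,d\xi<\infty.
\end{equation}
In that case $Y$ is the best constant.
\end{itemize}
\end{theorem}

In Section 6 we return to Young's exponents $1/p+1/q=1+1/r$ and to the weighted inequality
\begin{equation}\label{weighted}
\|Q^+(f,g)\|_{L^r_m}\le C\,\|f\|_{L^p_k}\,\|g\|_{L^q_l}.
\end{equation}
In \cite[Theorem 1]{ACG} it is proved with $k=l=m+\lambda$. The number of moments that can be saved turns out to be
\begin{align*}
\gamma_1&=\min\Big\{\frac n{q'},\ \frac{n-1}{r'},\ \frac{n-1}{p},\ n-1+\mu-\frac1{q'}\Big\}\quad\text{on $f$},\\
\gamma_2&=\min\Big\{\frac n{p'},\ \frac{n-1}{r'},\ \frac{n-1}{q},\ n-1+\nu-\frac1{p'}\Big\}\quad\text{on $g$}.
\end{align*}

\begin{theorem}\label{young}
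Let $\lambda\ge0$, $1/p+1/q=1+1/r$, and $b=b_{\mu,\nu}$ with $\mu>1-n/q$ and $\nu>1-n/p$. Let $m>\max\{0,1-\mu,1-\nu\}$ and $k,l\in\R$. If \eqref{weighted} holds, then
\begin{equation}\label{kl}
k\ge m+\lambda-\gamma_1,\qquad l\ge m+\lambda-\gamma_2,\qquad k+l\ge m+\lambda.
\end{equation}
Conversely, \eqref{kl} implies \eqref{weighted}, provided that the last inequality is strict or the first two are both strict. In particular, if $m+\lambda>n$, then \eqref{weighted} holds if and only if the first two inequalities in \eqref{kl} do.
\end{theorem}

The last assertion follows from $\gamma_1+\gamma_2\le n$. The hypotheses on $\mu$ and $\nu$ say that $Y<\infty$. For hard spheres in $\R^3$ they read $p,q<3$. In that case, for $m>1$, the choice $k=l=m$ is allowed exactly when $3/2\le p,q\le2$. Moments can even be gained: for $m>7/5$ one may take $p=q=5/3$, $r=5$ and $k=l=m-1/5$.

Some questions remain open. We do not treat inelastic collisions, which \cite{ACG} does, nor arbitrary $b$ when $\lambda>0$. Theorem \ref{young} leaves out small $m$, the borderline values of $\mu$ and $\nu$, and at most two corners of the region \eqref{kl}. Best constants are found only in Theorem \ref{soft}(ii).

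\subsection{Related literature}
The convolution character of $Q^+$ was observed by Gustafsson \cite{G} and developed in \cite{MV,AC,ACG}. Its smoothing effect was discovered by Lions \cite{L}, and Wennberg \cite{W} derived it from Carleman's representation and the Radon transform. See also Jiang \cite{J}. Our starting point is Wennberg's.

The closest work to Theorem \ref{hard} is that of He, Jiang, Kuo and Liang \cite{HJKL}, who introduced the scale invariant inequality for hard potentials and studied it with Fourier integral operators. Their Theorem 1.1 (arXiv version) states \eqref{main} for $n=3$, $b\equiv1$, $0<\lambda\le1$ and $1<p,q,r<\infty$, under \eqref{scal} and $\lambda/6\le1/r\le1-5\lambda/6$. For hard spheres this is the single value $r=6$, while Corollary \ref{cor} gives every $2\le r<\infty$. The restriction $p,q<3/(1+\lambda)$ does not appear in their statement, but it cannot be omitted. For example, $g=\jb w^{-2}$ lies in $L^q(\R^3)$ for $q>3/2$ and has infinite integral over every plane. By \eqref{carl} below, $Q^+(f,g)\equiv\infty$ for hard spheres and every nonzero $f$.

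The closest work to Theorem \ref{young} is that of Ampatzoglou and L\'eger \cite{AL}. They take $n=3$, bounded $b$ and $p,q<3$, and consider the part of $Q^+$ in which a specified incoming particle is the faster one. If that particle is $v$, they obtain a moment-preserving inequality when $\lambda\le2/q'$; their threshold for $m$ can be lower than ours when $\lambda<1$. Our corresponding condition is $\lambda\le\gamma_1$, and $\gamma_1>2/q'$ whenever $p,q>1$ and $r<\infty$.

For $\lambda=0$, the bound by $Y$ comes from the usual proof of Young's inequality, as in \cite{ACG}, applied to each angle separately. Its sharpness in two $L^2$ cases is in \cite{AC,ACG}. The content of Theorem \ref{soft} is the exact condition \eqref{cut}, which is weaker than $Y<\infty$ when $\lambda=0$, and the converse statements.

On the side of harmonic analysis, Lemma \ref{OS} is a Lorentz space form of the theorem of Oberlin and Stein \cite{OS}, and its proof follows the Fourier method of \cite{OS,St}. The estimate \eqref{funk} on the sphere is known \cite{Ch}. We also borrow Hedberg's splitting \cite{He} and the summation of atoms of Keel and Tao \cite{KT}. Potentials on hyperplanes are studied in \cite{DO}, and averages over triangles of fixed shape and size in \cite{IPS}.

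\section{The Radon Transform and the Form $\Lambda$}

We record the exponents by the point $a=(a_1,a_2,a_3)\in[0,1]^3$, where
\[
a_1=\frac1{p'},\quad a_2=\frac1{q'},\quad a_3=\frac1r,\qquad\text{and we set}\quad s=a_1+a_3,\quad t=a_2.
\]
Then \eqref{scal} reads $s+t=1-\lambda/n$.

\subsection{Two representations}
The vectors $x=v-z$ and $y=w-z$ are orthogonal, with $|x|=|u|\sn$ and $|y|=|u|\cs$. Hence, with $dO$ the Haar probability measure on $O(n)$,
\begin{equation}\label{tri}
\begin{split}
\Lambda=|S^{n-1}|\int d\xi\int_0^\infty\varrho^{n-1+\lambda}d\varrho\iint f(z+x)\,g(z+y)\,h(z)\,dz\,dO,\\
\text{where}\quad x=\varrho\,(\sn)\,Oe_1,\quad y=\varrho\,(\cs)\,Oe_2,\quad\varrho=|u|.
\end{split}
\end{equation}
Put $I(f,g)=\iint f(v)g(w)|v-w|^\lambda\,dv\,dw$. Rescaling $\varrho$ in \eqref{tri} gives
\begin{equation}\label{marg}
\begin{gathered}
\Lambda(f,g,1)=I(f,g)\int d\xi,\qquad
\Lambda(f,1,h)=I(f,h)\int(\sn)^{-n-\lambda}d\xi,\\
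\Lambda(1,g,h)=I(g,h)\int(\cs)^{-n-\lambda}d\xi.
\end{gathered}
\end{equation}

The second representation is Carleman's. Let $\delta_0$ be the Dirac mass on $\R$, and let $d\Sigma=\delta_0(x\cdot y)\,dv\,dw\,dz$. Since $x\cdot y=|z-\frac{v+w}2|^2-\frac14|u|^2$, we have
\begin{equation}\label{carl}
\Lambda=2^{n-1}\int fgh\,|u|^{\lambda+2-n}\,b\,d\Sigma,\qquad
\int\phi(y)\,\delta_0(x\cdot y)\,dy=\frac1{|x|}\int_{x^\perp}\phi.
\end{equation}
Here and below $fgh$ stands for $f(v)g(w)h(z)$. We say that a kernel $K\ge0$ is \emph{bounded at $a$} if
\[
\int fghK\,d\Sigma\lesssim\|f\|_p\|g\|_q\|h\|_{r'}.
\]
It suffices to test this on $f=F^{1-a_1}$, $g=G^{1-a_2}$, $h=H^{1-a_3}$, where $F,G,H$ are positive with integrals at most $1$. H\"older's inequality then gives the following \emph{convexity} principle: if $K$ is bounded at $a$ and $\tilde K$ at $\tilde a$, then $K^{1-\vartheta}\tilde K^{\vartheta}$ is bounded at $(1-\vartheta)a+\vartheta\tilde a$ for $0\le\vartheta\le1$.

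If $a_1+a_2+a_3=1$, then $fgh=(GH)^{a_1}(FH)^{a_2}(FG)^{a_3}$. Applying H\"older's inequality for each fixed $\theta$ in \eqref{tri} and rescaling $\varrho$ as in \eqref{marg}, we obtain
\begin{equation}\label{Ybound}
\Lambda(f,g,h)\le Y\,\|f\|_p\|g\|_q\|h\|_{r'}\qquad\text{when }\lambda=0\text{ and \eqref{scal} holds}.
\end{equation}

\begin{lemma}\label{nec}
For any $\lambda$ and $b$, the inequality \eqref{main} implies \eqref{cut}.
\end{lemma}

\begin{proof}
Testing on $f=g=\one_{B(0,1)}$ and $h=\one_{B(0,2)}$ gives $\xi_0<\infty$. Now take $h=\one_{B(0,1)}$, $f=\one_{B(0,3)}$ and
\[
g=\sum_{j\ge1}g_j\,2^{-jn/q}\,\one_{\{2^{j-2}\le|w|\le2^{j+2}\}},\qquad\text{so that}\quad\|g\|_q\lesssim\|(g_j)\|_{\ell^q}.
\]
If $|z|\le1$, $2^j\le\varrho<2^{j+1}$ and $\sn\le2^{-j}$, then $|z+x|\le3$ and $z+y$ lies in the $j$th annulus. So \eqref{tri} gives $\Lambda\gtrsim\sum_jg_j2^{j(n+\lambda-n/q)}\xi_j$. By \eqref{scal}, $n+\lambda-n/q=n(1/p-1/r)$. Duality yields the first condition in \eqref{cut}, and symmetry yields the second.
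\end{proof}

\subsection{Mixed norms}
Let $\mathcal R\varphi(\omega,\tau)$ be the integral of $\varphi$ over the hyperplane $\{w:w\cdot\omega=\tau\}$. For $\Phi\geq0$ on $S^{n-1}\times\R$ and $\sigma,\kappa>0$, define
\[
\|\Phi\|_{[\sigma,\kappa]}=\Big(\int_{S^{n-1}}\int_0^\infty\Phi^*(\omega,\rho)^{1/\sigma}\rho^{\kappa/\sigma}\,\frac{d\rho}\rho\,d\omega\Big)^{\sigma},
\]
where $\Phi^*$ is the decreasing rearrangement in $\tau$. This is the $L^{1/\sigma}$ norm in $\omega$ of the Lorentz quasi-norm $L^{1/\kappa,1/\sigma}$ in $\tau$.

\begin{lemma}\label{OS}
If $0<\sigma<1/n$, then $\|\mathcal R\varphi\|_{[\sigma,1-n\sigma]}\lesssim\|\varphi\|_{1/(1-\sigma)}$.
\end{lemma}

\begin{proof}
Let $P=1/(1-\sigma)\in(1,2)$. By monotone convergence we may assume that $\varphi$ is bounded with compact support. Let $\Delta_j$, $j\in\mathbb Z$, be smooth Littlewood--Paley projections in $\tau$. Fubini's theorem, and Plancherel's theorem with the Fourier slice formula, give respectively
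\[
\sup_{j,\omega}\|\Delta_j\mathcal R\varphi(\omega,\cdot)\|_1\lesssim\|\varphi\|_1,\qquad
\sum_j2^{j(n-1)}\int\|\Delta_j\mathcal R\varphi(\omega,\cdot)\|_2^2\,d\omega\lesssim\|\varphi\|_2^2.
\]
Give $\mathbb Z\times S^{n-1}$ the measure $2^{j(n-1)}d\omega$. The Riesz--Thorin theorem for mixed norms \cite{BP} yields
\[
\int\sum_j2^{j(n-1)}\|\Delta_j\mathcal R\varphi(\omega,\cdot)\|_P^{P'}\,d\omega\lesssim\|\varphi\|_P^{P'}.
\]
The integrand is the $P'$th power of the norm of $\mathcal R\varphi(\omega,\cdot)$ in the Besov space $\dot B^{(n-1)\sigma}_{P,P'}(\R)$. Peetre's embedding \cite{P} states that $\dot B^{\alpha}_{P,Q}(\R)\subset L^{M,Q}(\R)$ if $\alpha>0$ and $1/M=1/P-\alpha>0$. Here $1/M=1-n\sigma$ and $Q=1/\sigma$.
\end{proof}

For $n\ge3$ we shall also use, with $n'=n/(n-1)$,
\begin{equation}\label{funk}
\iint_{S^{n-1}\times S^{n-1}}F(\omega)G(\omega')\,\delta_0(\omega\cdot\omega')\,d\omega\,d\omega'\lesssim\|F\|_{n'}\|G\|_{n'}.
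\end{equation}
To see this, restrict $\omega$ to a hemisphere and write $\omega=(X,1)/\jb X$ and $\omega'=(\eta,-\tau)/\jb\tau$, with $X\in\R^{n-1}$, $\eta\in S^{n-2}$, $\tau\in\R$. Then $d\omega=\jb X^{-n}dX$ and $d\omega'=\jb\tau^{-n}d\eta\,d\tau$. The left side becomes $\iint\tilde G\,\mathcal R\tilde F\,d\eta\,d\tau$, where $\tilde F=\jb X^{1-n}F$ and $\tilde G=\jb\tau^{1-n}G$ have the same $L^{n'}$ norms as $F$ and $G$. Now apply Lemma \ref{OS} in dimension $n-1$ with $\sigma=1/n$.

\begin{lemma}\label{frac}
Let $0<\kappa\le a_3\le s<1$. Then
\[
\iint f(v)h(z)\,\Phi(\hat x,z\cdot\hat x)\,|x|^{\kappa-ns}\,dv\,dz\lesssim\|\Phi\|_{[s,\kappa]}\,\|f\|_p\,\|h\|_{r'}.
\]
\end{lemma}

\begin{proof}
Normalize $\|\Phi\|_{[s,\kappa]}=1$ and write $x=\rho\omega$. With $s$ and $\kappa$ fixed, convexity reduces the lemma to the cases $a_3=s$ and $a_3=\kappa<s$.

If $a_3=s$, then $p=1$ and $r=1/s$. For each fixed $v$, the $r$th power of the $L^r(dz)$ norm of the kernel is
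\[
\int_{S^{n-1}}\int_0^\infty\Phi(\omega,v\cdot\omega-\rho)^{1/s}\rho^{\kappa/s-1}\,d\rho\,d\omega.
\]
This is at most $1$ by the Hardy--Littlewood rearrangement inequality, since $\kappa\le s$.

Now let $a_3=\kappa<s$. Since $L^{1/\kappa,1/s}\subset L^{1/\kappa}$, we can factor $\Phi=\Omega(\omega)^s\,\Psi(\omega,\tau)^\kappa$ with $\int\Omega\,d\omega\lesssim1$ and $\sup_\omega\int\Psi\,d\tau\le1$. Take $f=F^{1-a_1}$ and $h=H^{1-a_3}$ as above. The integrand equals $U_0^{1-s}U_1^\kappa U_2^{s-\kappa}$, where
\[
U_0=F(v)H(z),\quad U_1=F(v)\,\Omega(\omega)\Psi(\omega,z\cdot\omega)\,\rho^{1-n},\quad U_2=H(z)\,\Omega(\omega)\,\rho^{-n}.
\]
Clearly $\iint U_0\le1$, and polar coordinates about $v$ give $\iint U_1\lesssim1$. The integral of $U_2$ diverges logarithmically in $\rho$. However, where $U_1\neq0$ we have $U_0/U_1=(\rho/\rho_0)^{n-1}$, with $\rho_0$ depending only on $(z,\omega)$. Let $\chi=\min(U_0/U_1,U_1/U_0)$ and $c=\min(1-s,\kappa)>0$. Then
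\[
U_0^{1-s}U_1^\kappa U_2^{s-\kappa}\le(U_0+U_1)^{1-s+\kappa}\,\big(U_2\,\chi^{c/(s-\kappa)}\big)^{s-\kappa}.
\]
Polar coordinates about $z$ give
\[
\iint U_2\,\chi^{c/(s-\kappa)}=\int H(z)\int\Omega(\omega)\int_0^\infty\chi^{c/(s-\kappa)}\,\frac{d\rho}\rho\,d\omega\,dz\lesssim1.
\]
H\"older's inequality finishes the proof.
\end{proof}

\subsection{Two endpoint inequalities}
All the cases of equality in \eqref{ang} will come from the next two propositions.

\begin{proposition}\label{A}
Suppose that $s\le t$ and that $\kappa:=1-t-(n-1)s$ satisfies $0<\kappa\le a_3$. Then the kernel
\[
|x|^{2-(2n-1)s-t}\,|y|^{-(n-1)(t-s)}
\]
is bounded at $a$.
\end{proposition}

\begin{proof}
Note that $0<s\le t<1$. For $0<\sigma\le t$ let $1/q_\sigma=1-t+\sigma$, and let $\Phi_\sigma(\omega,\tau)$ be the $L^{q_\sigma}$ norm of $g$ on the hyperplane $\{w\cdot\omega=\tau\}$. If $\kappa_\sigma:=1-t-(n-1)\sigma$ is positive, then $\sigma q_\sigma<1/n$. Lemma \ref{OS}, applied to $g^{q_\sigma}$ with $\sigma q_\sigma$ in place of $\sigma$, gives
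\begin{equation}\label{Phis}
\|\Phi_\sigma\|_{[\sigma,\kappa_\sigma]}\lesssim\|g\|_q.
\end{equation}
We claim that there is a function $\Phi$ such that
\begin{equation}\label{claim}
\int_{\omega^\perp}g(z+y)\,|y|^{-(n-1)(t-s)}\,dy\lesssim\Phi(\omega,z\cdot\omega),\qquad\|\Phi\|_{[s,\kappa]}\lesssim\|g\|_q.
\end{equation}
If $s=t$, take $\Phi=\Phi_t=\mathcal Rg$. If $s<t$, fix $\varepsilon>0$ so small that $0<s-\varepsilon$, $s+\varepsilon<t$ and $\kappa_{s+\varepsilon}>0$. H\"older's inequality on $\{|y|\le R\}$ and on $\{|y|>R\}$ bounds the integral in \eqref{claim} by a constant times
\[
R^{(n-1)\varepsilon}\,\Phi_{s-\varepsilon}+R^{-(n-1)\varepsilon}\,\Phi_{s+\varepsilon}.
\]
Optimizing in $R$, we may take $\Phi=(\Phi_{s-\varepsilon}\Phi_{s+\varepsilon})^{1/2}$. Since $\kappa_\sigma$ is affine in $\sigma$, the norm bound in \eqref{claim} follows from \eqref{Phis} and H\"older's inequality in Lorentz spaces.

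Now integrate in $w$, using \eqref{carl} and \eqref{claim}. The remaining power of $|x|$ is $1-(2n-1)s-t=\kappa-ns$, so Lemma \ref{frac} applies.
\end{proof}

\begin{proposition}\label{B}
Let $0<t\le1/(n+1)$ and $c=1-(n+1)t$. Then the kernel
\[
|x|^{2t-(n-1)c}\,|y|^{-(n-1)c}\,|u|^{nc}
\]
is bounded at $(0,t,1-nt)$.
\end{proposition}

\begin{proof}
Proposition \ref{A} applies at $(0,1-nt,t)$, and there its proof gives the bound for each fixed $v$. For $v=0$ it reads
\[
\iint g(w)h(z)\,|z|^{1-(n-1)t}|w-z|^{-(n-1)c}\,\delta_0\big(z\cdot(z-w)\big)\,dw\,dz\lesssim\|g\|_{\frac1{nt}}\|h\|_{\frac1{1-t}}.
\]
Substitute $z=W/|W|^2$ and $w=Z/|Z|^2$. Then $dw\,dz=(|W||Z|)^{-2n}dW\,dZ$, and
\[
z\cdot(z-w)=\frac{Z\cdot(Z-W)}{|W|^2|Z|^2},\qquad|w-z|=\frac{|W-Z|}{|W||Z|}.
\]
The maps $g\mapsto\tilde h(Z)=|Z|^{-2n^2t}g(w)$ and $h\mapsto\tilde g(W)=|W|^{-2n(1-t)}h(z)$ are bijective isometries of $L^{1/(nt)}$ and $L^{1/(1-t)}$. The left side becomes
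\[
\iint\tilde g(W)\tilde h(Z)\,|Z|^{2t-(n-1)c}|W-Z|^{-(n-1)c}|W|^{nc}\,\delta_0\big(Z\cdot(Z-W)\big)\,dW\,dZ.
\]
This is the desired bound for $v=0$. Translate, and integrate against $f\in L^1$.
\end{proof}

\section{Hardy--Littlewood--Sobolev Type Inequality for Hard Potentials}

In this section we prove Theorem \ref{hard}. We assume \eqref{scal}, so that $s+t<1$. The four inequalities in \eqref{geom} become, in order,
\begin{align}
a_1+(n-1)a_2+na_3&\ge1,\tag{F1}\label{F1}\\
(n-1)a_1+a_2+na_3&\ge1,\tag{F2}\label{F2}\\
na_1+na_2+a_3&\ge1,\tag{F3}\label{F3}\\
na_1+na_2+(n+2)a_3&\ge2.\tag{F4}\label{F4}
\end{align}
The conditions \eqref{ang} become $\mu>\mu_1$, $\mu\ge\mu_2$ and $\mu\ge\mu_3$, where
\[
\mu_1=1-ns,\qquad\mu_2=2-(n+1)s-(n-1)t,\qquad\mu_3=2-(2n-1)s-t.
\]

\subsection{Necessity}
Assume \eqref{main}. Write points of $\R^n$ as $(v_1,v_2,v'')$ with $v''\in\R^{n-2}$. Let $0<\rho\le1$ and $0<\delta\le\rho^2$, and let $(\ell,L)$ be either $(\sqrt\delta,\sqrt\delta)$ or $(\delta,1)$. Let $f,g,h$ be the indicator functions of
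\begin{align*}
E_1&=\{2\rho\le v_1\le3\rho,\ |v_2|\le\delta,\ |v''|\le\ell\},\\
E_2&=\{|w_1|\le13\delta/\rho,\ 2\le w_2\le3,\ |w''|\le L\},\\
E_3&=\{|z_1|\le\delta/\rho,\ |z_2|\le\delta,\ |z''|\le\ell\}.
\end{align*}
Let $v\in E_1$ and $z\in E_3$, and take any $w_2,w''$ in the stated ranges. Then $\rho\le x_1\le4\rho$ and $|x_2y_2+x''\cdot y''|\le12\delta$. So the value of $w_1$ that solves $x\cdot y=0$ gives a point of $E_2$. Moreover $|x|\approx\rho$ and $|y|\approx|u|\approx1$. By \eqref{carl},
\[
\Lambda\gtrsim\rho^{\mu-1}L^{n-2}|E_1||E_3|\approx\rho^\mu\delta^{-1}|E_1||E_2||E_3|.
\]
Therefore
\[
\rho^\mu\,(\rho\delta\ell^{n-2})^{a_1}\,(\rho^{-1}\delta L^{n-2})^{a_2}\,(\rho^{-1}\delta^2\ell^{n-2})^{a_3}\lesssim\delta.
\]
With $\rho=1$ and $\delta\to0$, the two choices of $(\ell,L)$ give \eqref{F4} and \eqref{F1}. With $\delta=\rho^2\to0$, they give $\mu\ge\mu_2$ and $\mu\ge\mu_3$.

For \eqref{F3}, take $f=\one_{B(e_1,\delta)}$ and $g=\one_{B(0,\delta)}$, and let $h$ be the indicator function of the $2\delta$-neighborhood of the sphere with diameter $[0,e_1]$. Then \eqref{def} gives $\Lambda\gtrsim\delta^{2n}$. Hence $2n\ge n/p+n/q+1/r'$, which is \eqref{F3}.

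Finally, $\xi_j\gtrsim2^{-j(n-1+\mu)}$ and $1/p-1/r=1-s$. If $q>1$, Lemma \ref{nec} therefore gives $\mu>\mu_1$. If $q=1$, then $t=0$ and $s<1$, so $\mu\ge\mu_2>\mu_1$. Symmetry gives \eqref{F2} and the conditions on $\nu$.

\subsection{Reduction for the sufficiency}
By symmetry it is enough to bound the part of $\Lambda$ where $|x|\le|y|$. There $|y|\approx|u|$, and the kernel in \eqref{carl} is comparable to
\[
K_{a,\mu}=\big(|x|/|y|\big)^\mu\,|y|^{2-n(s+t)}\,\one_{|x|\le|y|}.
\]
Let $\mathcal S$ be the set of pairs $(a,\mu)$ such that $K_{a,\mu}$ is bounded at $a$. This set is convex, and it is stable under increasing $\mu$. Let $A_1,A_2,A_3$ be the coordinate unit vectors in $a$-space, and let
\[
P_1=\frac{(0,1,1)}{n+1},\quad P_2=\frac{(1,0,1)}{n+1},\quad P_3=\frac{(1,1,0)}{n},\quad P_4=\frac{(0,1,1)}{n}.
\]
Assume \eqref{F1}--\eqref{F4}. We distinguish three cases.

\subsection{The case $s\le t$ and $(n-1)s+t<1$}
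The condition $\kappa\le a_3$ in Proposition \ref{A} is exactly \eqref{F2}. Hence $(a,\mu_3)\in\mathcal S$.

\subsection{The case $t\le s$ and $s+(n-1)t<1$}
We show that $(a,\mu_2(a))\in\mathcal S$. We first do so on the six half-open segments
\begin{equation}\label{segs}
[P_1,P_3),\quad[P_1,P_4),\quad[P_1,A_3),\quad[P_2,P_3),\quad[P_2,A_1),\quad[P_2,A_3).
\end{equation}
Proposition \ref{A} applies on $[P_1,P_3)$, $[P_1,P_4)$ and $[P_1,A_2)$. Proposition \ref{B} applies on $[P_1,A_3)$. Exchanging $v$ and $w$ gives bounded kernels on $[P_2,P_3)$, $[P_2,A_1)$ and $[P_2,A_3)$ as well. Along each segment in \eqref{segs} the exponents of these kernels are affine in $a$, and the total degree is $2-n(s+t)$. The exponent of $|x|$ takes the following values at the ends:
\[
\tfrac2{n+1}\ \text{ at }P_1,\qquad0\ \text{ at }P_2,P_3,P_4,\qquad1-n\ \text{ at }A_1,A_3.
\]
These are the values of $\mu_2$. So the claim holds on the segments \eqref{segs}.

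For general $a$, consider the affine map $T(a)=(1-s-(n-1)t,\ a_1-a_2)$. It vanishes at $A_3$ and $P_3$, and
\[
T(A_1)=(0,1),\quad T(P_2)=\frac{(n-1,1)}{n+1},\quad T(P_1)=\frac{(1,-1)}{n+1},\quad T(P_4)=\Big(0,-\frac1n\Big).
\]
The first coordinate of $T(a)$ is positive. Hence $T(a)$ is a nonnegative combination of $T(X)$ and $T(X')$ for one of the three pairs $(X,X')$ in the table below. The coefficients are the barycentric coordinates of $a$ at $X$ and $X'$ in the tetrahedron with vertices $X,X',A_3,P_3$. The other two barycentric coordinates are nonnegative because of the inequalities listed:
\[
\begin{array}{c|c|c}
(X,X')&\text{coordinate at }A_3&\text{coordinate at }P_3\\\hline
(A_1,P_2)&\eqref{F1}&a_2\ge0\\
(P_2,P_1)&\eqref{F4}&\eqref{F3}\\
(P_1,P_4)&s\ge t&a_1\ge0
\end{array}
\]
Indeed, each of these inequalities is strict at the vertex in question and is an equality at the other three vertices.

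Thus $a$ lies in the tetrahedron. The total weight of $P_1$ and $P_2$ is positive, because the first coordinate of $T$ vanishes at the other vertices. It follows that $a$ is a convex combination of points of the segments \eqref{segs}. Since $\mu_2$ is affine, $(a,\mu_2(a))\in\mathcal S$.

\subsection{The remaining case}
Now $(n-1)s+t\ge1$, $s+(n-1)t\ge1$ and $s+t<1$. This forces $n\ge3$, and $(s,t)$ lies in the triangle with vertices $(1,0)$, $(0,1)$ and $(1/n,1/n)$. The point $a$ lies between $(s,t,0)$ and $(0,t,s)$, so it belongs to the convex hull of $A_1,A_2,A_3,P_3,P_4$. It suffices to prove that $(a,\mu)\in\mathcal S$ for all $\mu>\mu_1(a)$ at these five points.

On the whole triangle $A_1A_2A_3$ this follows from \eqref{Ybound}, applied to $b=(\sn)^\mu\one_{\theta\le\pi/2}$.

At $P_4$ we have $\mu_1=0$. Proposition \ref{A} gives $((0,t,t),2-2nt)\in\mathcal S$ for $1/(n+1)\le t<1/n$, and we have just seen that $((0,\frac12,\frac12),0)\in\mathcal S$. Convexity gives $(P_4,2-2nt)\in\mathcal S$. Now let $t$ approach $1/n$.

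At $P_3$ we have $\mu_1=0$, $p=q=n'$ and $r'=1$, so we may fix $z=0$. Let
\[
\phi(\rho)=\rho^{n-1}\|f(\rho\,\cdot)\|_{L^{n'}(S^{n-1})},\qquad\psi(R)=R^{n-1}\|g(R\,\cdot)\|_{L^{n'}(S^{n-1})}.
\]
Their norms in $L^{n'}(d\rho/\rho)$ are $\|f\|_{n'}$ and $\|g\|_{n'}$. By polar coordinates and \eqref{funk},
\[
\iint f(x)g(y)\,K_{P_3,\mu}\,\delta_0(x\cdot y)\,dx\,dy\lesssim\iint_{\rho\le R}\Big(\frac\rho R\Big)^\mu\phi(\rho)\psi(R)\,\frac{d\rho}\rho\frac{dR}R.
\]
For $\mu>0$ this is $\lesssim\|f\|_{n'}\|g\|_{n'}$, by Young's inequality on the multiplicative group and $n'\le2$. This completes the proof of Theorem \ref{hard}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
The stated conditions are \eqref{F3} and the two strict inequalities $a_1+a_3>1/n$ and $a_2+a_3>1/n$. These are necessary by Theorem \ref{hard}. The strict inequalities imply \eqref{F1} and \eqref{F2}. The hypothesis $\lambda\le n-2$ means $s+t\ge2/n$, which gives \eqref{F4}. Together with $s>1/n$ it also gives $\mu_2,\mu_3<0$. The conditions on $\nu$ follow by symmetry.
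\end{proof}

\section{The Optimal Cut-off for Maxwell Molecules and Soft Potentials}

We now prove Theorem \ref{soft}. Put
\[
\beta=1+\frac\lambda n\in(0,1],\qquad d=\frac1p-\frac1r=\beta-\frac1q.
\]
We use the classical HLS inequality \cite[Theorem 4.3]{LL}: if $\beta<1$, then $I(f,g)\lesssim\|f\|_{p_1}\|g\|_{p_2}$ for $1<p_1,p_2<\infty$ with $1/p_1+1/p_2=1+\beta$.

\subsection{The case $p,q>1$ and $r<\infty$}
Necessity is Lemma \ref{nec}. For sufficiency we may assume, by symmetry, that $b$ is supported in $\theta\le\pi/2$.

Suppose that $d<0$. Then $\beta<1/q<1$. Put $1/\sigma=1+d\in(\beta,1)$. By \eqref{marg} and the HLS inequality, $\Lambda$ is bounded when $(p,r')$ is $(\infty,\sigma)$ or $(\sigma,\infty)$. Convexity gives the result.

Suppose that $q=\infty$. Then $d=\beta<1$, and \eqref{cut} gives $\int(\sn)^{-n\beta}d\xi<\infty$. Again \eqref{marg} and the HLS inequality apply.

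It remains to consider $d\ge0$ and $q<\infty$. Then $p,r'<\infty$ as well. Let $E_1,E_2,E_3$ be sets with $|E_i|\le V_i=2^{nk_i}$, where $k_i\in\mathbb Z$. Let $V_-=\min(V_1,V_3)$ and $V_+=\max(V_1,V_3)$. Consider the part of $\Lambda(\one_{E_1},\one_{E_2},\one_{E_3})$ in which $2^{-j-1}<\sn\le2^{-j}$ and $R\le\varrho<2R$. Replace one or two of the functions by $1$ in \eqref{tri}. This bounds the part by a constant times
\[
(\xi_j-\xi_{j+1})\,R^\lambda\min\{X_j,\,R^nZ\},\qquad X_j=V_-\min(V_2,2^{jn}V_+),\quad Z=\min(V_-,V_2).
\]
If $\beta<1$, the sum over dyadic $R$ is $\lesssim(\xi_j-\xi_{j+1})X_j^\beta Z^{1-\beta}$. If $\beta=1$, the same bound follows from \eqref{marg} without decomposing in $\varrho$.

Set $i=k_2-\max(k_1,k_3)$, $D=|k_1-k_3|$ and $\alpha=\min(a_1,a_3)>0$. Since $V_1^{1/p}V_3^{1/r'}\ge V_-^{1-\alpha}V_+^{d+\alpha}$, we have
\[
\frac{X_j^\beta Z^{1-\beta}}{V_1^{1/p}V_2^{1/q}V_3^{1/r'}}\le2^{-n\alpha D}\,2^{ndi}\,\min(1,2^{n(j-i)})^\beta\,\min(1,2^{n(i+D)})^{1-\beta}.
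\]
For $i\ge0$ bound the last factor by $1$. For $i<0$ bound it by $2^{n\varepsilon(i+D)}$, where $\varepsilon=\min(1-\beta,\alpha/2)$. Note that $d+\varepsilon>0$, because $d=1/q'>0$ when $\beta=1$. Summing over $j$ gives
\begin{equation}\label{sets}
\Lambda(\one_{E_1},\one_{E_2},\one_{E_3})\lesssim2^{-n\alpha D/2}\,c_i\,V_1^{1/p}V_2^{1/q}V_3^{1/r'},
\end{equation}
where
\[
c_i=\sum_{j=0}^i2^{-n(i-j)/q}\,2^{ndj}\xi_j\quad(i\ge0),\qquad c_i=2^{n(d+\varepsilon)i}\,\xi_0\quad(i<0).
\]
By \eqref{cut} and $q<\infty$, the sequence $(c_i)$ lies in $\ell^{q'}(\mathbb Z)$.

Let $f^*$ be the decreasing rearrangement of $f$. The sets $E^k=\{f^*(2^{nk})<f\le f^*(2^{n(k-1)})\}$ have measure at most $2^{nk}$, and
\[
f\le\sum_kf_k\,2^{-nk/p}\,\one_{E^k},\qquad f_k=2^{nk/p}f^*(2^{n(k-1)}),\qquad\|(f_k)\|_{\ell^p}\lesssim\|f\|_p.
\]
Decompose $g$ and $h$ in the same way, and apply \eqref{sets}. H\"older's inequality in $k_2$ gives
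\[
\Lambda(f,g,h)\lesssim\|c\|_{\ell^{q'}}\|g\|_q\sum_{k_1,k_3}2^{-n\alpha|k_1-k_3|/2}f_{k_1}h_{k_3}.
\]
The last sum is $\lesssim\|f\|_p\|h\|_{r'}$, since $1/p+1/r'=1+d\ge1$. This proves (i).

\subsection{The boundary cases}
Sufficiency is \eqref{Ybound}. For the converse, let $q=1$, so that $1/p+1/r'=\beta$. Take
\[
f(v)=|v|^{-n/p}\one_{1<|v|<N},\qquad h(z)=|z|^{-n/r'}\one_{1<|z|<N},
\]
and let $g$ run through an approximate identity at $0$. The functions $f$ and $h$ are lower semicontinuous, so Fatou's lemma and \eqref{tri} show that any constant $C$ in \eqref{main} satisfies
\[
|S^{n-1}|\int(\cs)^{-n/r'}\big(\log N+\log\cs\big)_+\,d\xi\le C\,\big(|S^{n-1}|\log N\big)^\beta.
\]
Letting $N\to\infty$ gives $\beta=1$ and $C\ge Y$. The case $p=1$ is symmetric.

If $r=\infty$, then $1/p+1/q=\beta$. Take $f$ as above and $g(w)=|w|^{-n/q}\one_{1<|w|<N}$, and let $h$ be the approximate identity. The same inequality results, now with the integrand
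\[
(\sn)^{-n/p}(\cs)^{-n/q}\big(\log N-|\log\tan\tfrac\theta2|\big)_+.
\]
Again $\beta=1$ and $C\ge Y$. This proves (ii).\qed

\section{Young's Inequality with Optimal Weights}

In this section we prove Theorem \ref{young}. Here $a_1+a_2+a_3=1$ and $Y<\infty$. Since $1/p=a_2+a_3$, $1/r'=a_1+a_2$ and $n-1+\mu>na_2$, we have
\begin{equation}\label{gam}
(n-1)a_2\le\gamma_1\le na_2.
\end{equation}

\subsection{One slow particle}
The following lemma is where Theorem \ref{hard} enters.

\begin{lemma}\label{slow}
Let $m\ge0$, $m+\nu>1$ and $0<\delta\le1/16$. If $f$ is supported in $\{1/2\le|v|\le2\}$ and $g$ in $B(0,\delta)$, then
\[
\Lambda\big(f,g,(\delta+|\cdot|)^mh\big)\lesssim\delta^{\gamma_1}\|f\|_p\|g\|_q\|h\|_{r'}.
\]
\end{lemma}

\begin{proof}
On the support of the integrand $|u|\approx1$, so we may change $\lambda$ freely. Also $\delta+|z|\lesssim\delta+\cs$. By \eqref{Ybound}, the angles with $\cs\le\delta$ contribute a constant
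\[
\lesssim\delta^{m+\nu+n-1-na_1}\le\delta^{n(1-a_1)}\le\delta^{\gamma_1}.
\]
For the other angles it suffices to bound $\Lambda(f,g,h)$ with the cross section $b_{\mu,\nu+m}$.

With the cross section $b_{1,0}$, and integrating over $|u|\approx1$ only, \eqref{carl} gives
\begin{equation}\label{triv}
\Lambda(F,\one_{B(0,\delta)},H)\lesssim\delta^{n-1}\|F\|_1\|H\|_1.
\end{equation}
Let $\vartheta=na_2-\gamma_1$, so that $0\le\vartheta\le a_2$ by \eqref{gam}. If $\vartheta=1$, then $a=A_2$, $\mu>1$ and $\gamma_1=n-1$, and \eqref{triv} suffices. Otherwise define
\[
\tilde a=\frac{(a_1,0,a_3)}{1-\vartheta},\quad\tilde\lambda=\frac{n(a_2-\vartheta)}{1-\vartheta},\quad\tilde\mu=\frac{\mu-\vartheta}{1-\vartheta},\quad\tilde\nu=\frac{\nu+m}{1-\vartheta}>1.
\]
We claim that the form $\tilde\Lambda$ with parameters $\tilde\lambda,\tilde\mu,\tilde\nu$ is bounded at $\tilde a$. The scaling relation holds by construction.

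If $\tilde\lambda=0$, then $\vartheta=a_2$, and $\mu>1-n/q$ gives $\tilde\mu>1-n$. Together with $\tilde\nu>1$, this makes the constant in \eqref{Ybound} finite.

If $\tilde\lambda>0$, we check the conditions of Theorem \ref{hard} at $\tilde a$. The inequality \eqref{F1} is equivalent to $\gamma_1\le(n-1)/p$, and \eqref{F3} is equivalent to $\gamma_1\le(n-1)/r'$. Since $\tilde a_2=0$, \eqref{F2} follows from \eqref{F1}, and \eqref{F4} is $\frac n{n-1}$ times \eqref{F1} plus $\frac{n-2}{n-1}$ times \eqref{F3}. The conditions on $\tilde\mu$ reduce to $\tilde\mu\ge2-(n+1)(\tilde a_1+\tilde a_3)$, which is equivalent to $\gamma_1\le n-1+\mu-a_2$. The three thresholds for $\tilde\nu$ are at most $1$, by \eqref{F1}. This proves the claim.

Now $b_{\mu,\nu+m}=b_{1,0}^\vartheta\,b_{\tilde\mu,\tilde\nu}^{1-\vartheta}$. Take $f\le F^{1-a_1}$ and $h\le H^{1-a_3}$ with $\int F,\int H\le1$. H\"older's inequality, \eqref{triv} and the claim give
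\begin{align*}
\Lambda(f,g,h)&\lesssim\delta^{(n-1)\vartheta}\,\tilde\Lambda\big(F^{1-\tilde a_1},g^{1/(1-\vartheta)},H^{1-\tilde a_3}\big)^{1-\vartheta}\\
&\lesssim\delta^{(n-1)\vartheta}\|g\|_{1/(1-\vartheta)}\lesssim\delta^{(n-1)\vartheta+n(a_2-\vartheta)}\|g\|_q=\delta^{\gamma_1}\|g\|_q.\qedhere
\end{align*}
\end{proof}

\subsection{Sufficiency}
We must bound $\Lambda(\jb\cdot^{-k}f,\jb\cdot^{-l}g,\jb\cdot^mh)$ by $\|f\|_p\|g\|_q\|h\|_{r'}$. For dyadic $V\ge1$ let $f_V=f\one_{V\le\jb v<2V}$, and define $g_W$ and $h_Z$ likewise.

If $V/32<W<32V$, then $|u|^\lambda\jb z^m\lesssim\jb v^k\jb w^l$, because $k+l\ge m+\lambda$. All these terms together are controlled by \eqref{Ybound}.

By symmetry it remains to treat $W\le V/32$. Then $Z\lesssim V$. Fix $\varepsilon\in(0,m)$ with $m-\varepsilon+\nu>1$, and use $\jb z^m\lesssim Z^\varepsilon(2W+|z|)^{m-\varepsilon}$. Rescale by $V$ and apply Lemma \ref{slow} with $\delta=2W/V$ and with $m-\varepsilon$ in place of $m$. The term indexed by $(V,W,Z)$ is then at most a constant times
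\[
V^{m+\lambda-k-\gamma_1}\,W^{\gamma_1-l}\,(Z/V)^\varepsilon\,\|f_V\|_p\,\|g\|_q\,\|h_Z\|_{r'}.
\]
By hypothesis, the exponent of $V$ in the first factor is nonpositive, its sum with the exponent of $W$ is nonpositive, and the two exponents are not both zero. So the sum of the first two factors over $1\le W\le V$ is bounded uniformly in $V$. Finally,
\[
\sum_{Z\lesssim V}(Z/V)^\varepsilon\|f_V\|_p\|h_Z\|_{r'}\lesssim\|f\|_p\|h\|_{r'},
\]
since $1/p+1/r'\ge1$.

\subsection{Necessity}
Dilating a fixed triple supported away from the origin gives $k+l\ge m+\lambda$.

Next let $g=\one_{B(0,\delta)}$ with $\delta$ small. Suppose that $f$ and $h$ are supported in a fixed annulus away from the origin, and that $\Lambda(f,g,h)\gtrsim\delta^\gamma\|f\|_p\|g\|_q\|h\|_{r'}$. Dilating by $1/\delta$ and applying \eqref{weighted} gives $\delta^{\gamma-\lambda}\lesssim\delta^{m-k}$, that is, $k\ge m+\lambda-\gamma$. We exhibit four such families, taking $f$ and $h$ to be indicator functions. Put
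\[
D(\rho,\eta)=\{v:|v-e_1|\le\rho,\ |v_1-1|\le\eta\}.
\]
\begin{itemize}
\item[(a)] Take $\{1\le|v|\le2\}$ for $f$ and $\{1/4\le|z|\le3\}$ for $h$. Then $\Lambda\gtrsim\delta^n$, and $\gamma=n/q'$.
\item[(b)] Take the example used for \eqref{F3}, with $h$ restricted to $|z|\ge1/4$. Then $\Lambda\gtrsim\delta^{2n}$, and $\gamma=(n-1)/r'$.
\item[(c)] Take $D(1,2\delta)$ for $f$ and $B(e_1,\delta)$ for $h$. Then $\Lambda\gtrsim\delta^{2n}$, and $\gamma=(n-1)/p$.
\item[(d)] Take $D(2\delta,3\delta^2)$ for $f$ and $D(\delta,\delta^2)$ for $h$. Then $\Lambda\gtrsim\delta^n\,\delta^{n+1}\,\delta^{n-1+\mu}$, and $\gamma=n-1+\mu-1/q'$.
\end{itemize}
The lower bounds in (a) and (b) follow from \eqref{def}. In (c) and (d) we have $|y+e_1|\le2\delta$, so $x\perp y$ implies $|x_1|\le2\delta|x|$. The lower bounds then follow from \eqref{carl}, by integrating in $v$ over $1/4\le|x|\le1/2$ in (c) and over $\delta/2\le|x|\le\delta$ in (d).

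Thus $k\ge m+\lambda-\gamma_1$, and the bound for $l$ follows by symmetry. This completes the proof of Theorem \ref{young}.\qed

\end{document}
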